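\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Np}{\mathrm{N}\mathfrak{p}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ov}{\overline}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Landau-Siegel Zeros on $\GL(4)$ and $\GL(5)$ and Coxeter Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a number field, and let $\pi$ be a self-dual cuspidal representation of $\GL_5(\bA_F)$ with trivial central character. We show that a Landau-Siegel zero of $L(s,\pi)$ determines the whole Satake parameter of $\pi$ at most primes in a long range: it lies near the Coxeter class of $\SO_5$. We prove an analogous result for $L(s,\pi\times\ov\pi)$ on $\GL(4)$, with one further possible class in the symplectic case. These results are unconditional, but they do not exclude the zeros. They also show that the classical positivity method on $\GL(5)$ needs an $L$-function of degree at least $35$. For tempered $\pi$, holomorphy and a polynomial bound near $s=1$ for a single $L$-function of degree $35$ would suffice.
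\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $F$ be a number field, let $\pi$ be a unitary cuspidal representation of $\GL_n(\bA_F)$, and let $C(\pi)\geq3$ be its analytic conductor, including the discriminant of $F$. A real zero $\beta<1$ of $L(s,\pi)$ or of $L(s,\pi\times\ov\pi)$ is called a \textit{Landau-Siegel zero} relative to $c>0$ if
$$(1-\beta)\log C(\pi)<c.$$

Hoffstein and Ramakrishnan \cite{HR} showed that functoriality excludes such zeros of $L(s,\pi)$ for all $n\geq2$. Their method grew out of the argument of Goldfeld, Hoffstein and Lieman \cite{HL}. It succeeds unconditionally when $\pi$ is not self-dual, and when $n=2$ or $n=3$ \cite{HR,Banks}. It has since been applied to many Rankin-Selberg and triple product $L$-functions built from $\GL(2)$ and $\GL(3)$ \cite{RW,Luo,Zhao,TZ}. For self-dual $\pi$ with $n\geq4$, the best general result known to us is Thorner's ineffective bound $1-\beta\gg_{\varepsilon}C(\pi)^{-\varepsilon}$ \cite{Thorner}. His theorem covers $L(s,\pi\times\pi')$ with $\pi'$ fixed, so it does not apply to $L(s,\pi\times\ov\pi)$.

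For a quadratic character $\chi$, a Landau-Siegel zero forces $\chi(\fp)=-1$ for most $\fp$ in a long range. In higher rank it similarly forces the \textit{trace} of the Satake parameter to be close to $-1$; a strong form of this is a key step in \cite{Thorner}. A condition on the trace normally leaves a positive-dimensional set of conjugacy classes. We show that in two of the first open cases only isolated classes survive.

Our aim was to eliminate the zeros in these cases, and we have not achieved that. The unconditional results below describe what a counterexample must look like.

\subsection{Main Results}
For an unramified prime $\fp$, let $A_\fp$ be the Satake parameter of $\pi$, and put $P_\fp(T)=\det(T-A_\fp)$. For polynomials $P$ and $R$, let $d(P,R)$ be the smaller of $1$ and the largest absolute value of a coefficient of $P-R$. Sums over $\fp$ omit the primes at which $\pi$ ramifies.

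Let $\beta<1$, let $\mathcal P$ be a set of primes, and let $R_\fp$ be polynomials. We say that $\pi$ is \textit{$\beta$-concentrated at $R_\fp$ on $\mathcal P$} if
\begin{equation}\label{conc}
\sum_{\fp\in\mathcal P}d(P_\fp,R_\fp)^2\,\frac{\log\Np}{\Np^{\sigma}}\ll\log C(\pi)+\frac{1-\beta}{(\sigma-1)^2}\qquad(1<\sigma\leq2),
\end{equation}
with an effective implied constant depending only on $[F:\bQ]$. We omit $\mathcal P$ when it contains all primes.

To interpret \eqref{conc}, suppose that $\eta=(1-\beta)\log C(\pi)$ is small. Take $\log X=\eta^{-1/2}\log C(\pi)$ and $\sigma=1+1/\log X$. Then
$$\frac1{\log X}\sum_{\substack{\fp\in\mathcal P\\ \Np\leq X}}d(P_\fp,R_\fp)^2\,\frac{\log\Np}{\Np}\ll\eta^{1/2}.$$

Our first result concerns standard $L$-functions on $\GL(5)$.

\begin{thmx}\label{A}
Let $\pi$ be a self-dual cuspidal representation of $\GL_5(\bA_F)$ with central character $\omega$. Suppose that $L(\beta,\pi)=0$ for some $19/20<\beta<1$. Then $\pi$ is $\beta$-concentrated at
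$$(T+1)(T^4-1)$$
on the set of primes with $\omega(\fp)=1$.
\end{thmx}

\begin{remark}
The roots $1,-1,-1,i,-i$ are the eigenvalues of a Coxeter element $g_0\in\SO_5(\bC)$. Kostant \cite{Kostant} proved that every irreducible character takes one of the values $0,\pm1$ at such an element.
\end{remark}

Now let $\pi$ be a unitary cuspidal representation of $\GL_4(\bA_F)$, with exterior square lift $\wedge^2\pi$. We say that $\pi$ is of
\begin{itemize}
\item \textit{general type}, if $\wedge^2\pi$ is cuspidal;
\item \textit{primitive symplectic type}, if $\wedge^2\pi=\nu\boxplus(\tau\otimes\nu)$ for a character $\nu$ and a cuspidal representation $\tau$ of $\GL_5(\bA_F)$.
\end{itemize}
The second type includes the transfers of Siegel eigenforms of genus two whose standard lift is cuspidal.

\begin{thmx}\label{B}
Let $\pi$ be a unitary cuspidal representation of $\GL_4(\bA_F)$ with central character $\omega$. Suppose that $L(\beta,\pi\times\ov\pi)=0$ and $\zeta_F(\beta)\neq0$ for some $19/20<\beta<1$.
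\begin{enumerate}
\item If $\pi$ is of general type, it is $\beta$-concentrated at $T^4+\omega(\fp)$.
\item If $\pi$ is of primitive symplectic type, it is $\beta$-concentrated at
$$\begin{cases}T^4+\nu(\fp)^2&\text{if }L(\beta,\tau)=0,\\ T^4+\nu(\fp)T^2+\nu(\fp)^2&\text{if }L(\beta,\tau)\neq0.\end{cases}$$
\end{enumerate}
\end{thmx}

\begin{remark}
Neither theorem assumes the Ramanujan conjecture. All the limiting polynomials have their roots on the unit circle. Thus a Landau-Siegel zero would make $\pi$ nearly tempered at most of the primes in question.
\end{remark}

The last result identifies the input that the classical method lacks. For an irreducible representation $V$ of $\SO_5(\bC)$, write $\chi_V$ for its character. Let $V_5$ be the standard representation, and let $V_{35}$ be the irreducible representation defined by
\begin{equation}\label{35}
V_5\otimes\wedge^2V_5=V_5\oplus\wedge^2V_5\oplus V_{35}.
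\end{equation}

\begin{thmx}\label{C}
\leavevmode
\begin{enumerate}
\item Suppose that $\sum_Vm_V\chi_V\geq0$ on the compact group $\SO(5)$, where the $m_V$ are real and vanish for $\dim V\geq35$. Then $m_{V_5}\leq m_{\mathbf 1}$.
\item Let $\tau$ be a self-dual cuspidal representation of $\GL_5(\bA_F)$ with trivial central character, tempered at every unramified prime. Let $S$ be the set of its ramified and archimedean places. Let $V$ be irreducible with $\chi_V(g_0)=1$, for example $V=V_{35}$. Assume that, for some $0<\delta<1$ and $B>0$, the function $L^S(s,\tau,V)$ continues holomorphically to $|s-1|\leq\delta$ and is bounded there by $C(\tau)^B$. Then $L(s,\tau)$ has no Landau-Siegel zero relative to an effective constant $c=c(F,V,\delta,B)>0$.
\end{enumerate}
\end{thmx}

\begin{remark}
The method of \cite{HL,HR} requires a product $\prod_VL(s,\tau,V)^{m_V}$ whose logarithm has non-negative coefficients, and in which $L(s,\tau)$ occurs more often than $\zeta_F(s)$. By (1), such a product must contain an irreducible factor of degree at least $35$ if its non-negativity is to hold for arbitrary Satake parameters. Part (2) is conditional.
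\end{remark}

\subsection{Proof Strategy}
The usual argument finds an isobaric representation $\Pi$ such that $L(s,\Pi\times\ov\Pi)$ vanishes at $\beta$ to an order \textit{greater} than the order of its pole at $s=1$. This is a contradiction. If the two orders are \textit{equal}, there is no contradiction, but the coefficients of $\Pi$ are small in mean square. This consequence of equality is familiar; see in particular \cite[Section 2]{Thorner}.

Our observation is that, in the present cases, one zero produces equality for two different representations $\Pi$. This is due to the isogenies $\mathrm{SL}_4\to\SO_6$ and $\mathrm{Sp}_4\to\SO_5$. As in \cite{HL,Banks}, we carry the zero from one Rankin-Selberg $L$-function to another using the holomorphy of a symmetric or exterior square $L$-function. The two resulting equations determine the characteristic polynomial.

Section 2 collects the required results on functoriality and proves the mean square estimate. Sections 3, 4 and 5 prove Theorems \ref{A}, \ref{B} and \ref{C}.

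\section{Preliminaries}

Let $\cA_0(n,F)$ be the set of unitary cuspidal representations of $\GL_n(\bA_F)$. We write $\ov\pi$ for the contragredient of $\pi$, $\omega_\pi$ for its central character, and $a_\pi(\fp)$ for the trace of its Satake parameter. A superscript $S$ removes the Euler factors at a finite set $S$ containing the archimedean and ramified places. In Sections 2--4, implied constants depend only on $[F:\bQ]$.

\subsection{Langlands Functoriality}
The following is \cite[Theorem A]{Kim}, completed at the remaining places in \cite{Henniart}.

\begin{lemma}\label{wedge}
For $\pi\in\cA_0(4,F)$ there is a representation $\wedge^2\pi$ of $\GL_6(\bA_F)$, an isobaric sum of unitary cuspidal representations, whose Langlands parameter at every place is the exterior square of that of $\pi$.
\end{lemma}

For a four-dimensional representation $W$ we have
\begin{align}
(\wedge^2W)^\vee&\cong\wedge^2W\otimes(\det W)^{-1},\label{dual}\\
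W\otimes W^\vee&\cong\mathbf 1\oplus\bigl(\wedge^2(\wedge^2W)\otimes(\det W)^{-1}\bigr).\label{adj}
\end{align}
The second identity expresses the isomorphism $\mathfrak{sl}_4\cong\mathfrak{so}_6$.

\begin{lemma}\label{spin}
Let $\tau\in\cA_0(5,F)$ be self-dual with $\omega_\tau=1$. Then there are $\pi\in\cA_0(4,F)$ and a character $\nu$ such that $\wedge^2\pi=\nu\boxplus(\tau\otimes\nu)$.
\end{lemma}

\begin{proof}
Since $5$ is odd, $\tau$ is of orthogonal type. By descent \cite{GRS}, it is the weak lift of a globally generic cuspidal representation of $\mathrm{Sp}_4(\bA_F)$. That representation occurs in the restriction of a unitary globally generic cuspidal representation of $\GSp_4(\bA_F)$, with central character $\nu$, say.

By \cite{AS}, the latter transfers to a representation $\pi$ of $\GL_4(\bA_F)$ which is either cuspidal or of the form $\pi_1\boxplus\pi_2$ with $\pi_i\in\cA_0(2,F)$ of central character $\nu$. In the second case $\tau=1\boxplus(\pi_1\boxtimes\ov{\pi_2})$ by \cite{Ram}, contrary to cuspidality. So $\pi$ is cuspidal. The required identity holds at almost all places, and hence globally by strong multiplicity one for isobaric representations.
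\end{proof}

\begin{lemma}\label{factor}
Suppose that $\wedge^2\pi=\nu\boxplus(\tau\otimes\nu)$ with $\pi\in\cA_0(4,F)$ and $\tau\in\cA_0(5,F)$. Then $\omega_\pi=\nu^2$, $\tau$ is self-dual, and $\omega_\tau=1$. At every place the Langlands parameters satisfy
\begin{equation}\label{param}
\phi_\pi\otimes\phi_\pi^\vee\cong\mathbf 1\oplus\phi_\tau\oplus\wedge^2\phi_\tau.
\end{equation}
In particular,
\begin{equation}\label{RSfactor}
L^S(s,\pi\times\ov\pi)=\zeta_F^S(s)\,L^S(s,\tau)\,L^S(s,\tau,\wedge^2).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{dual},
$$\nu^{-1}\boxplus(\ov\tau\otimes\nu^{-1})=\nu\omega_\pi^{-1}\boxplus(\tau\otimes\nu\omega_\pi^{-1}).$$
Comparing cuspidal constituents gives $\omega_\pi=\nu^2$ and $\ov\tau\cong\tau$. The central character of $\wedge^2\pi$ is $\omega_\pi^3=\nu^6\omega_\tau$, so $\omega_\tau=1$. Finally, \eqref{adj} gives $\phi_\pi\otimes\phi_\pi^\vee\cong\mathbf 1\oplus\wedge^2(\mathbf 1\oplus\phi_\tau)$, which is \eqref{param}.
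\end{proof}

We shall also use the standard fact that taking a tensor square or an exterior square of local parameters of bounded dimension multiplies the logarithm of the analytic conductor by $O(1)$. See \cite{BH} for the finite places.

\subsection{Analytic Properties of $L$-functions}
We need the following known results.

\begin{lemma}\label{analytic}
\leavevmode
\begin{enumerate}
\item Let $\Pi$ be an isobaric sum of unitary cuspidal representations, of total rank $n\leq6$. The Dirichlet series $-\frac{L'}{L}(s,\Pi\times\ov\Pi)$ has non-negative coefficients. All local factors of $L(s,\Pi)$ and $L(s,\Pi\times\ov\Pi)$, including the archimedean ones, are holomorphic and non-zero for $\operatorname{Re}s>19/20$.
\item For $\Sigma\in\cA_0(r,F)$ with $r\geq2$ and a unitary character $\chi$, the function $L^S(s,\Sigma,\Sym^2\otimes\chi)$ is holomorphic on the interval $(1-\frac1{2r},1)$.
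\item For $\tau\in\cA_0(5,F)$, the function $L^S(s,\tau,\wedge^2)$ is entire.
\end{enumerate}
\end{lemma}

The non-negativity in (1) is \cite[Lemma a]{HR}. The assertion on local factors follows from the bound $\frac12-\frac1{n^2+1}$ towards the Ramanujan conjecture \cite{LRS,MS}, since $1-\frac2{37}<\frac{19}{20}$. Part (2) is \cite[Corollary 5.8]{Takeda}. Part (3) follows from the corresponding statement for the completed $L$-function \cite{Kim99}.

By (1), removing finitely many local factors from these standard and Rankin-Selberg $L$-functions does not change their order at a point of $(19/20,1)$. We use this without further comment.

The next lemma is the case of equality in the lemma of Goldfeld, Hoffstein and Lieman \cite[Appendix]{HL}. Write $a_{\Pi\times\ov\Pi}(\fp)\log\Np$ for the coefficient of $\Np^{-s}$ attached to $\fp$ in $-\frac{L'}L(s,\Pi\times\ov\Pi)$. If $\Pi$ is unramified at $\fp$, then $a_{\Pi\times\ov\Pi}(\fp)=|a_\Pi(\fp)|^2$.

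\begin{lemma}\label{mean}
Let $\Pi$ be either unitary cuspidal of rank at most $6$, or $1\boxplus\tau$ with $\tau\in\cA_0(5,F)$. Put $D(s)=L(s,\Pi\times\ov\Pi)$. Let $Q$ be its analytic conductor and $m$ the order of its pole at $s=1$. If $D(s)$ vanishes to order at least $m$ at some $\beta\in(19/20,1)$, then for $1<\sigma\leq2$,
$$\sum_{\text{\rm all }\fp}a_{\Pi\times\ov\Pi}(\fp)\frac{\log\Np}{\Np^\sigma}\ll\log Q+\frac{1-\beta}{(\sigma-1)^2}.$$
\end{lemma}

\begin{proof}
The completion of $D(s)$, multiplied by $(s(s-1))^m$, is entire of order one. Its Hadamard factorization, its functional equation and Stirling's formula give
$$-\frac{D'}D(\sigma)\leq\frac m{\sigma-1}-\sum_\rho\operatorname{Re}\frac1{\sigma-\rho}+O(\log Q),$$
where $\rho$ runs over the non-trivial zeros; see \cite[Chapter 5]{IK}. Every term of the sum is positive. Keeping only the zero $\beta$, we obtain
$$-\frac{D'}D(\sigma)\leq\frac m{\sigma-1}-\frac m{\sigma-\beta}+O(\log Q)\leq\frac{m(1-\beta)}{(\sigma-1)^2}+O(\log Q).$$
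By non-negativity we may discard the higher prime powers on the left. Since $m\leq2$, the lemma follows.
\end{proof}

\section{Proof of Theorem A}

Put $\mathcal E(\sigma)=\log C(\pi)+(1-\beta)(\sigma-1)^{-2}$.

\subsection{Trivial Central Character}
Assume that $\omega=1$. Then each $A_\fp$ is conjugate into $\SO_5(\bC)$, and
$$P_\fp(T)=T^5-e_1T^4+e_2T^3-e_2T^2+e_1T-1,$$
where $e_1=e_1(\fp)=\operatorname{tr}A_\fp$ and $e_2=e_2(\fp)=\operatorname{tr}\wedge^2A_\fp$. The polynomial $(T+1)(T^4-1)$ corresponds to $(e_1,e_2)=(-1,0)$.

First take $\Pi=1\boxplus\pi$. The function
$$L(s,\Pi\times\ov\Pi)=\zeta_F(s)\,L(s,\pi)^2\,L(s,\pi\times\pi)$$
has a double pole at $1$ and a zero of order at least two at $\beta$. Lemma \ref{mean} gives
\begin{equation}\label{first}
\sum_\fp|1+e_1(\fp)|^2\frac{\log\Np}{\Np^\sigma}\ll\mathcal E(\sigma).
\end{equation}

Next, Lemma \ref{spin} provides $\xi\in\cA_0(4,F)$ with $\wedge^2\xi=\nu\boxplus(\pi\otimes\nu)$. We have no control over the conductor of $\xi$ itself. However, \eqref{param} shows that the analytic conductor $Q$ of $L(s,\xi\times\ov\xi)$ satisfies $\log Q\ll\log C(\pi)$. It also shows that
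$$a_{\xi\times\ov\xi}(\fp)=1+e_1(\fp)+e_2(\fp)=:w(\fp)$$
whenever $\pi$ is unramified at $\fp$. In particular $w(\fp)\geq0$.

By \eqref{RSfactor} and Lemma \ref{analytic} (3), $L(s,\xi\times\ov\xi)$ vanishes at $\beta$. Its pole at $1$ is simple, so Lemma \ref{mean} gives
\begin{equation}\label{second}
\sum_\fp w(\fp)\frac{\log\Np}{\Np^\sigma}\ll\mathcal E(\sigma).
\end{equation}

We have $|e_2|\leq|1+e_1|+w$ and $\min(1,w)^2\leq w$. Hence
$$d\bigl(P_\fp,(T+1)(T^4-1)\bigr)^2\leq\min\bigl(1,|1+e_1|+w\bigr)^2\leq2|1+e_1|^2+2w.$$
The theorem now follows from \eqref{first} and \eqref{second}.

\subsection{Non-trivial Central Character}
Assume that $\omega\neq1$. By self-duality $\omega$ is quadratic. Let $K/F$ be the corresponding extension.

The representation $\pi\otimes\omega$ has central character $\omega^6=1$, so it is not isomorphic to $\pi$. By \cite{AC}, the base change $\pi_K$ is therefore cuspidal. It is self-dual and has trivial central character. The conductor of $\omega$ divides that of $\pi$, so $\log C(\pi_K)\ll\log C(\pi)$. Moreover,
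$$L(s,\pi_K)=L(s,\pi)\,L(s,\pi\otimes\omega)$$
vanishes at $\beta$.

Apply the first case to $\pi_K$. A prime $\fp$ with $\omega(\fp)=1$ splits in $K$. Each prime above it has norm $\Np$ and Satake parameter $A_\fp$. Restricting the sum over primes of $K$ to these primes completes the proof. \qed

\section{Proof of Theorem B}

Define $\mathcal E(\sigma)$ as before, and put $\Sigma=\wedge^2\pi$. Since $\pi$ is unitary, $\operatorname{tr}A_\fp^{-1}=\ov{a_\pi(\fp)}$. Thus
\begin{equation}\label{charpoly}
P_\fp(T)=T^4-a_\pi(\fp)T^3+a_\Sigma(\fp)T^2-\omega(\fp)\ov{a_\pi(\fp)}\,T+\omega(\fp).
\end{equation}
Lemma \ref{mean}, applied to $\pi$, gives
\begin{equation}\label{trace}
\sum_\fp|a_\pi(\fp)|^2\frac{\log\Np}{\Np^\sigma}\ll\mathcal E(\sigma).
\end{equation}
It remains to locate the middle coefficient $a_\Sigma(\fp)$.

\subsection{General Type}
Since $\zeta_F(\beta)\neq0$, the function
$$L^S(s,\pi,\Ad)=\frac{L^S(s,\pi\times\ov\pi)}{\zeta_F^S(s)}$$
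is holomorphic at $\beta$ and vanishes there. By \eqref{dual} and \eqref{adj},
\begin{align*}
L^S(s,\Sigma\times\ov\Sigma)&=L^S(s,\Sigma,\wedge^2\otimes\omega^{-1})\,L^S(s,\Sigma,\Sym^2\otimes\omega^{-1})\\
&=L^S(s,\pi,\Ad)\,L^S(s,\Sigma,\Sym^2\otimes\omega^{-1}).
\end{align*}
Here $\Sigma\in\cA_0(6,F)$ and $\beta>11/12$. The last factor is therefore holomorphic at $\beta$, by Lemma \ref{analytic} (2). Hence $L(\beta,\Sigma\times\ov\Sigma)=0$, and Lemma \ref{mean} gives
$$\sum_\fp|a_\Sigma(\fp)|^2\frac{\log\Np}{\Np^\sigma}\ll\mathcal E(\sigma).$$
Together with \eqref{charpoly} and \eqref{trace}, this proves (1).

\subsection{Primitive Symplectic Type}
By Lemma \ref{factor}, $\omega=\nu^2$ and $\tau$ is self-dual. By Lemma \ref{wedge}, $\nu$ and $\tau$ are unramified wherever $\pi$ is, and $\log C(\tau)\ll\log C(\pi)$. We have
\begin{equation}\label{middle}
a_\Sigma(\fp)=\nu(\fp)\bigl(1+a_\tau(\fp)\bigr).
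\end{equation}
There are two cases.
\begin{enumerate}
\item Suppose that $L(\beta,\tau)=0$. As in the proof of \eqref{first}, Lemma \ref{mean} applied to $1\boxplus\tau$ gives
$$\sum_\fp|1+a_\tau(\fp)|^2\frac{\log\Np}{\Np^\sigma}\ll\mathcal E(\sigma).$$
By \eqref{charpoly}, \eqref{trace} and \eqref{middle}, $\pi$ is $\beta$-concentrated at $T^4+\nu(\fp)^2$.

\item Suppose that $L(\beta,\tau)\neq0$. Then \eqref{RSfactor} forces $L^S(\beta,\tau,\wedge^2)=0$. We have
$$L^S(s,\tau\times\ov\tau)=L^S(s,\tau,\wedge^2)\,L^S(s,\tau,\Sym^2),$$
and the last factor is holomorphic at $\beta$ by Lemma \ref{analytic} (2). So $L(\beta,\tau\times\ov\tau)=0$, and Lemma \ref{mean} gives
$$\sum_\fp|a_\tau(\fp)|^2\frac{\log\Np}{\Np^\sigma}\ll\mathcal E(\sigma).$$
By \eqref{charpoly}, \eqref{trace} and \eqref{middle}, $\pi$ is $\beta$-concentrated at $T^4+\nu(\fp)T^2+\nu(\fp)^2$.
\end{enumerate}
This proves (2). \qed

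\section{Proof of Theorem C}

\subsection{Representations of Small Dimension}
The irreducible representations of $\SO_5(\bC)$ have highest weights $(a,b)$, with integers $a\geq b\geq0$. By Weyl's formula the dimension is
$$\tfrac16(a-b+1)(a+b+2)(2a+3)(2b+1).$$
This is less than $35$ only for $(0,0),(1,0),(1,1),(2,0)$ and $(3,0)$. The corresponding representations are
$$\mathbf 1,\qquad V_5,\qquad\wedge^2V_5,\qquad\Sym^2V_5-\mathbf 1,\qquad\Sym^3V_5-V_5.$$
We have $\det(1-tg_0)=(1+t)(1-t^4)$, and
$$\det(1-tg_0)^{-1}=1-t+t^2-t^3+O(t^4).$$
So these five characters take the values $1,-1,0,0,0$ at $g_0$. The class of $g_0$ meets $\SO(5)$, and evaluating $\sum_Vm_V\chi_V$ there gives $m_{\mathbf 1}-m_{V_5}\geq0$. This proves (1). The same values and \eqref{35} give $\chi_{V_{35}}(g_0)=1$.

\subsection{Conditional Elimination}
In this subsection, implied constants may depend on $F,V,\delta$ and $B$. Put $\mathcal L=\log C(\tau)$ and $f(s)=L^S(s,\tau,V)$. Let $M\geq\max(5,2/\delta)$ be a large constant, and put $\sigma=1+1/(M\mathcal L)$. Suppose that $L(\beta,\tau)=0$ with $0<(1-\beta)\mathcal L<M^{-2}$. Then $\beta>19/20$. We bound $-\operatorname{Re}\frac{f'}f(\sigma)$ from above and from below.

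By temperedness, the Euler product of $f$ converges absolutely for $\operatorname{Re}s>1$. So $f$ has no zero there, and
$$|f(\sigma)|\geq\zeta_F(\sigma)^{-\dim V}.$$
On the disc $|s-\sigma|\leq\delta/2$ we therefore have $\log|f(s)/f(\sigma)|\leq O(\mathcal L+\log M)$. Landau's lemma \cite[Section 3.9]{Titchmarsh} states that if $f$ is holomorphic on $|s-\sigma|\leq r$, has no zero in the right half of this disc, and satisfies $|f(s)/f(\sigma)|<e^H$ on the disc with $H>1$, then $-\operatorname{Re}\frac{f'}f(\sigma)\leq O(H/r)$. Hence
\begin{equation}\label{upper}
-\operatorname{Re}\frac{f'}f(\sigma)\leq O(\mathcal L+\log M).
\end{equation}

For the lower bound, put $d_\fp=d(P_\fp,(T+1)(T^4-1))$, where $P_\fp$ is now attached to $\tau$. Theorem \ref{A} gives
$$\sum_{\fp\notin S}d_\fp^2\frac{\log\Np}{\Np^\sigma}\ll\mathcal L+(1-\beta)M^2\mathcal L^2\ll\mathcal L.$$
The simple pole of $\zeta_F(s)$ gives
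$$\sum_{\fp\notin S}\frac{\log\Np}{\Np^\sigma}=M\mathcal L+O(\mathcal L).$$
The character $\chi_V$ is a polynomial in the coefficients $e_1,e_2$ of $P_\fp$, and these are bounded by temperedness. Thus $\chi_V(A_\fp)=1+O(d_\fp)$. The higher prime powers contribute $O(1)$ to $\frac{f'}f(\sigma)$. By the Cauchy-Schwarz inequality,
$$-\operatorname{Re}\frac{f'}f(\sigma)=\sum_{\fp\notin S}\chi_V(A_\fp)\frac{\log\Np}{\Np^\sigma}+O(1)=M\mathcal L+O(M^{1/2}\mathcal L).$$
For sufficiently large $M$ this contradicts \eqref{upper}. This proves (2), with $c=M^{-2}$. \qed

\end{document}
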